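\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sm}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\p}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\U}{\mathsf U}
\newcommand{\J}{\mathsf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
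\numberwithin{equation}{section}

\title[Reciprocals of $GL_2$ $L$-functions]{A functional equation for reciprocals of $GL_2$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a tempered cuspidal representation of $GL_2$ over $\Q(\sqrt{-3})$ whose central character has finite order, and let $\chi_u$ run over the sextic characters. We modify the Euler factors of $1/L(s,\pi\otimes\chi_u)$ so that smooth sums of the coefficients, taken also over $u$, satisfy an exact functional equation. One consequence is that these sums are negligible for lengths up to almost the $3/2$ power of the size of the family. Another is that the quasi-Riemann hypothesis for $\pi$ reduces to a zero density estimate. If the density hypothesis for the sextic twists holds with a loss $\theta<1/6$ in the exponent, then $L(s,\pi)\ne0$ for $\re(s)>11/12+\theta/2$. We do not prove the density estimate.
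\end{abstract}

\maketitle

\section{Introduction}

This paper carries the method of Weyl group multiple Dirichlet series over to a family of reciprocals of $L$-functions. In that method, as developed by Chinta and Gunnells \cite{CG}, the squarefree coefficients of a series are given, and one looks for coefficients at prime powers that make several functional equations hold simultaneously. Our motivation is the problem of finding a zero-free half-plane for the $L$-function of a modular form. We introduce the family first and then discuss what is known.

Let $F=\Q(\sqrt{-3})$, with ring of integers $\OO$ and norm $N$. For $u\in F^\times$ let $\chi_u$ be the Hecke character attached to $F(\sqrt[6]{u})/F$. Fix a unitary cuspidal automorphic representation $\pi$ of $GL_2(\A_F)$ that is tempered at every place and has central character of finite order. The main example is the base change of a holomorphic newform. Call a Hecke character $\eta$ \emph{admissible} if $\eta_\infty(z)=(z/\bar z)^k$ for some $k\in\Z$, and put
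\[
\FF=\{\pi\otimes\eta \mid \eta\text{ admissible}\}.
\]
For $\Pi\in\FF$ let $\mathcal N_\Pi(\sigma;Q,T)$ be the number of sixth-power-free $u\in\OO$ with $Nu\le Q$ for which $L(s,\Pi\otimes\chi_u)$ has a zero with $\re(s)\ge\sigma$ and $|\im(s)|\le T$.

\begin{defin}
Let $\theta\ge0$. \emph{Hypothesis $\mathrm D(\theta)$} is the statement that for each $\Pi\in\FF$ there is a constant $A$ with
\[
\mathcal N_\Pi(\sigma;Q,T)\ll_{\Pi,\eps}Q^{2(1-\sigma)+\theta+\eps}\,T^A\qquad(\tfrac12\le\sigma\le1,\ \ Q,T\ge1).
\]
\end{defin}

Thus $\mathrm D(0)$ is the density hypothesis in the $Q$-aspect. The following earlier results are the closest to ours.
\begin{enumerate}
\item \cite{OAI} The finite order Hecke $L$-functions of $F$ have no zeros in $\re(s)>7/8$. Liu \cite{Liu} treats other number fields. (According to \cite{Sono}, Alp\"oge has since announced the Riemann hypothesis for Dirichlet $L$-functions, by a different method.)
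\item \cite{Sono} Sono examines the method of \cite{OAI} for $GL_2$ and isolates two obstacles. One is a mean square estimate for cubic Gauss sums twisted by Hecke eigenvalues. The other is a zero density estimate.
\item \cite{BFH,HJL} Brubaker, Friedberg and Hoffstein construct a double Dirichlet series from the cubic twists of a $GL_2$ $L$-function. Hoffstein, Jung and Lee relate it to the convolution of the cusp form with the cubic theta function.
\item \cite{SW} Over $\mathbb F_q(t)$, Sawin and Whitehead study multiple Dirichlet series whose functional equations change the type of the series.
\end{enumerate}

Our first result is unconditional. The precise statements are Theorems \ref{thm:H} and \ref{thm:recip} and Corollary \ref{cor:vanish}.

\begin{theorem}\label{thm:intro1}
Let $\Pi\in\FF$ have Hecke eigenvalues $\lambda_\Pi$, and let $S$ be a sufficiently large finite set of places. There are coefficients $H(\fn;u)$, multiplicative in the ideal $\fn$ prime to $S$, with the following properties.
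\begin{enumerate}
\item For squarefree $\fn$ prime to $u$ we have $H(\fn;u)=\mu(\fn)\lambda_\Pi(\fn)\chi_u(\fn)N\fn^{-1/2}$. For $u\neq0$ the product
\[
L(s+\tfrac12,\Pi\otimes\chi_u)\sum_{\fn}H(\fn;u)N\fn^{-s}
\]
is an Euler product that converges absolutely for $\re(s)>0$.
\item Write $\Sm(K;D,Q)$ for the sum of the $H(\fn;u)$ with a smooth weight $K$ that restricts $N\fn$ to size $D$ and $Nu$ to size $Q$. For a class of weights $K^0$ there are dual weights $K^*$ such that
\[
\Sm(K^0;D,Q)=\frac{Q^2}{D}\,\Sm\Bigl(K^*;\frac{D^3}{Q^4},\frac{D^2}{Q^3}\Bigr).
\]
In particular $\Sm(K^0;D,Q)\ll Q^{-A}$ for every $A$ when $1\le D\le Q^{3/2-\eps}$.
\end{enumerate}
\end{theorem}

Poisson summation alone gives the last assertion for $D\le Q^{1-\eps}$. The extra range lets us dispense with the first of Sono's obstacles, at the cost of a stronger form of the second.

\begin{theorem}\label{thm:intro2}
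Suppose that $\mathrm D(\theta)$ holds for some $0\le\theta<1/6$. Then for every $\Pi\in\FF$,
\[
L(s,\Pi)\ne0\qquad\text{for}\qquad \re(s)>\frac{11}{12}+\frac\theta2 .
\]
\end{theorem}

For instance, the analogue for sextic twists of the classical estimates of Ingham and Huxley would give the half-plane $\re(s)>29/30$. We have not been able to prove $\mathrm D(\theta)$ for any $\theta<1/6$, so we fall short of an unconditional zero-free half-plane.

Here is an outline of the proofs. A sextic Gauss sum times the M\"obius function is essentially a cubic Gauss sum, hence a Fourier coefficient of the cubic theta function. Poisson summation in $u$ therefore turns our sum into a sum over a dual variable $m$ of convolutions of $\Pi$ with the theta function, twisted by $\chi_m$. On the other hand, the $Q^{1/6}$ sixth powers $u$ all carry the same $L$-function, so that a zero of $L(s,\Pi)$ is counted many times. These two ideas come from \cite{OAI}, as does the device of arguing with the supremum of the real parts of the zeros in a family.

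In degree one the sum over $m$ is then estimated by a large sieve. In degree two the convolution has conductor $Nm^4$, which is too large for this. Our observation is that the sum need not be estimated. The functional equation of the convolution returns the same sextic twist, and its root number is a Hecke character of $m$. So we can apply Poisson summation a second time and come back to reciprocals of $L$-functions. For this to work, the coefficients on both sides must be periodic in $m$, including at those $m$ with repeated prime factors. As in \cite{CG}, we arrange this by symmetrizing the local factors under an explicit involution.

The paper is arranged as follows. Section \ref{sec:prelim} collects facts about Gauss sums and the theta function. Section \ref{sec:local} computes the local involution and constructs symmetric functions, and Section \ref{sec:H} defines $H$ by their Fourier transforms. These two sections are purely local. Section \ref{sec:RS} proves the functional equation of the convolution, and Section \ref{sec:recip} deduces Theorem \ref{thm:intro1}. Theorem \ref{thm:intro2} is proved in Section \ref{sec:zeros}, the only place where we use $\mathrm D(\theta)$ or the theorem of \cite{OAI}. Section \ref{sec:comments} contains examples and remarks.

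\section{Preliminaries}\label{sec:prelim}

We write $\A$ for the adeles of $F$, and normalize absolute values so that $|z|_\infty=z\bar z$. Let $\psi=\prod\psi_v$ be the standard character of $F\backslash\A$, and give each $F_v$ its self-dual measure. All Hecke characters are unitary and trivial on $\R_{>0}\subset F_\infty^\times$.

Let $(\ ,\ )_v$ be the sextic Hilbert symbol. It satisfies $(x,x)_v^2=1$ and the product formula, and $\chi_u(x)=\prod_v(u,x_v)_v$. The letter $p$ always denotes a finite place not dividing $6$, with uniformizer $\p$ and norm $q$. When $p$ is understood we drop it from the notation. For units $e$ we put $\chi(e)=(\p,e)$. This is a character of order six modulo $\p$, and
\[
(t,e)=\chi(e)^{\ord t},\qquad \chi_u(p)=\chi(u)^{-1}\quad\text{if }\ord u=0.
\]
Define the Gauss sums $G_i=\sum_{d\in(\OO_p/\p)^\times}\chi(d)^i\psi(d/\p)$, and let $\gamma_v(t)$ be the Weil index of $x\mapsto\psi_v(tx^2)$.

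\begin{prp}[\cite{W1,W2}]\label{prp:gauss}\leavevmode
\begin{enumerate}
\item If $6\nmid i$ then $|G_i|=q^{1/2}$ and $G_iG_{-i}=\chi(-1)^iq$. If none of $i,j,i+j$ is divisible by $6$, then $G_iG_j/G_{i+j}=\sum_{r\ne0,1}\chi(r)^i\chi(1-r)^j$.
\item There is a Hecke character $\alpha$, unramified outside $6$ and with $\alpha_\infty(z)^2=(z/\bar z)^{\pm1}$, such that $G_1G_2/G_3=-q^{1/2}\alpha(p)$ for all $p$.
\item The function $\gamma_v$ is invariant under squares, $\gamma_\infty=1$, and $\prod_v\gamma_v(n)=1$ for $n\in F^\times$. Also $\gamma_p(1)=1$, $\gamma_p(\p)=q^{-1/2}G_3$, and $\gamma_p(te)=(t,e)^3\gamma_p(t)$ for units $e$.
\end{enumerate}
\end{prp}

Let $\tilde G$ be the threefold cover of $GL_2$ in \cite{KP} for which the inverse image of the scalar matrices is central. It contains the cover of $SL_2$, with Steinberg's elements $n(x)$, $w$ and $h(x)$, and lifts $a(t)$ of $\mathrm{diag}(t,1)$. We identify the kernel with $\mu_3$ in such a way that $h(x)h(y)=(x,y)^{-2}h(xy)$. Then $z(x)=h(x)^{-1}a(x^2)$ defines a homomorphism into the center, and
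\begin{gather}
a(t)a(t')=(t,t')^{-2}a(tt'),\quad a(t)n(x)=n(tx)a(t),\quad wa(t)=z(t)a(t^{-1})w,\label{eq:rel}\\
a(t)wn(x)=(t,x)^{-2}\,n(-t/x)\,z(x)\,a(t/x^2)\cdot wn(-1/x)w.\label{eq:bruhat}
\end{gather}
The elements $n(x),w,a(t)$ with $x\in F$, $t\in F^\times$ generate a copy of $GL_2(F)$ in $\tilde G(\A)$. Those with $x\in\OO_p$, $t\in\OO_p^\times$ generate a copy of $GL_2(\OO_p)$ in $\tilde G(F_p)$, and vectors fixed by it are called spherical.

\begin{prp}[\cite{Pat}; {\cite[Theorems I.4.2, II.2.5]{KP}}]\label{prp:theta}
There is a genuine automorphic representation $\Theta=\otimes\Theta_v$ of $\tilde G(\A)$, the cubic theta representation, on which $z(\A^\times)$ acts trivially. Each $\Theta_v$ has a unique $\psi_v$-Whittaker model, whose functions are $O(|t|_v^{1/3})$ at $a(t)$. The global Whittaker functional is nonzero and is the product of the local ones. At $p$ the normalized spherical Whittaker function has the value $|t|^{1/2}\tau(t)$ at $a(t)$, where $\tau$ is supported on $\OO_p$ and
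\begin{gather*}
\tau(1)=1,\qquad\tau(\p)=q^{-1/2}G_2,\qquad\tau(\p^2)=0,\\
\tau(\p^3t)=q^{1/2}\tau(t),\qquad\tau(te)=(t,e)^2\tau(t)\qquad(t\in\OO_p,\ e\in\OO_p^\times).
\end{gather*}
\end{prp}

Fix $\Pi\in\FF$. Let $S$ be a finite set of places that contains $\infty$, the divisors of $6$, and the places where $\Pi$ is ramified, and let $S_\fin$ be the set of its finite places. Put
\[
\Pi'=\Pi\otimes\alpha^{-1},\qquad\omega=\text{the central character of }\Pi',\qquad\nu=\omega^3.
\]
Then $\omega_\infty(z)$ is an odd power of $z/\bar z$. Hence $\omega$ is admissible and $L(s,\nu)$ is entire.

\section{A local involution}\label{sec:local}

A \emph{test function} at $v$ is a finite sum $\Xi$ of products $W_1W_2$, where $W_1$ lies in the $\psi_v^{-1}$-Whittaker model of $\Pi'_v$ and $W_2$ in the $\psi_v$-Whittaker model of $\Theta_v$. At $\infty$ we use $K$-finite vectors. To $\Xi$ we attach two functions on $F_v^\times$:
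\begin{equation}\label{eq:natural}
\phi(t)=|t|^{-1/2}\Xi(a(t)),\qquad\phi^\natural(t)=|t|^{-1/2}\int_{F_v}\Xi(a(t)wn(x))\,dx.
\end{equation}
Since $\Pi'_v$ is tempered, $\Xi(a(t)g)\ll|t|^{5/6-\eps}$ for $g$ in a compact set. By \eqref{eq:bruhat} the integral converges absolutely, and both functions are $O(|t|^{1/3-\eps})$.

Define $(R_y\phi)(t)=(t,y)^{-2}\phi(ty)$. By \eqref{eq:rel}, replacing $\Xi(g)$ with $|y|^{-1/2}\Xi(ga(y))$ has the effect
\begin{equation}\label{eq:cov}
(\phi,\phi^\natural)\longmapsto\bigl(R_y\phi,\ \omega(y)R_{1/y}\phi^\natural\bigr).
\end{equation}

For the rest of this section and the next, $v=p\notin S$ and implied constants are absolute. Put
\[
\varrho=R_{1/\p},\qquad\T=\omega(\p)^{-1}\varrho^{-2},\qquad\U=\T^3.
\]
The operator $\varrho$ raises the valuations in the support of a function by $1$, and $\T$ lowers them by $2$. Let $W_1,W_2$ be the normalized spherical functions, and write $W_1(a(t))=|t|^{1/2}\lambda(t)$. We shall use the functions
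\[
e_j=\chi^j\one_{\OO_p^\times}\quad(j\in\Z/6\Z),\qquad b_r(t)=|t|^{1/2}\lambda(t)(R_{\p^r}\tau)(t)\quad(r\ge-1).
\]
Note that $b_{r+3}=q^{1/2}b_r$, and that $b_{-1}$ vanishes on units. For $|r|\le1$ and $k=\ord t\ge0$ we have
\begin{equation}\label{eq:bbound}
|b_r(t)|\le(k+1)q^{-k/4}.
\end{equation}

\begin{lemma}\label{lem:integrals}
The seven functions $b_0,b_{\pm1},e_1,e_2,e_3,e_5$ come from test functions for which, with $c=1-q^{-1}$,
\begin{gather*}
b_0^\natural=b_0+c\sum_{l\ge1}\U^lb_0,\qquad
b_1^\natural=b_{-1}+c\sum_{l\ge0}\U^l\T^2b_1,\qquad
b_{-1}^\natural=q^{-1}b_1+c\sum_{l\ge0}\U^l\T b_{-1},\\
e_j^\natural=C_j\T e_{4-j}+c\sum_{\substack{i\ge2\\ i\equiv2j\bmod3}}\T^ie_j\qquad(j=1,2,3,5).
\end{gather*}
Here $C_2=C_5=-q^{-1}$, $|C_1|=|C_3|=q^{-1/2}$ and $C_1C_3=q^{-1}$.
\end{lemma}

\begin{proof}
If $x\in\OO_p$, then $W_1$ and $W_2$ take the same values at $a(t)wn(x)$ as at $a(t)$. If $x=\p^{-i}e$ with $i\ge0$ and $e$ a unit, then \eqref{eq:bruhat} and Proposition \ref{prp:theta} give
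\begin{equation}\label{eq:W}
\begin{split}
W_1(a(t)wn(x))&=|t/x^2|^{1/2}\,\psi(t/x)\,\omega(\p)^{-i}\lambda(\p^{2i}t),\\
W_2(a(t)wn(x))&=|t/x^2|^{1/2}\,\psi(-t/x)\,\chi(e)^{4i}(R_{\p^{2i}}\tau)(t).
\end{split}
\end{equation}

For $b_r$ take $\Xi(g)=W_1(g)\cdot q^{r/2}W_2(ga(\p^r))$. By \eqref{eq:rel} and \eqref{eq:W}, the value of the second factor at $a(t)wn(x)$ is
\[
\begin{cases}
q^r|t|^{1/2}(R_{\p^{-r}}\tau)(t)&\text{if }\ord x\ge r,\\
|t/x^2|^{1/2}\psi(-t/x)\chi(e)^{4(i+r)}(R_{\p^{2i+r}}\tau)(t)&\text{if }x=\p^{-i}e,\ i\ge-r.
\end{cases}
\]
So the shell $|x|=q^i$ with $i\ge\max(0,-r)$ contributes $c\T^ib_r$ to $b_r^\natural$ if $3\mid i+r$, and nothing otherwise. The remaining $x$ contribute $q^{-1}b_0$, $b_{-1}$ and $q^{-1}b_1$ for $r=0,1,-1$ respectively. This proves the first three formulas.

For $e_j$ take
\[
\Xi(g)=G_{-j}^{-1}\sum_{d\in(\OO_p/\p)^\times}\chi(d)^{-j}\,W_1(g)W_2(gn(d/\p)).
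\]
Put $y=x+d/\p$ in \eqref{eq:natural}. If $x\in\OO_p$, the integrand vanishes unless $t\in\OO_p$, and it then depends on $d$ only through the factor $\chi(d)^4$. If $y\in\OO_p$, it again vanishes unless $t\in\OO_p$, and is then independent of $d$. Since $j\ne0,4$, these two regions contribute nothing.

Otherwise $x=\p^{-i}e$ and $y=\p^{-i}e'$ with $i\ge1$ and $e,e'$ units. Write $t'=\p^{2i}t$. By \eqref{eq:W} this shell contributes $(\T^ib_0)(t)$ times
\begin{equation}\label{eq:shell}
G_{-j}^{-1}\sum_d\chi(d)^{-j}\int\chi(e')^{4i}\,\psi\Bigl(\frac{t'd}{\p ee'}\Bigr)de ,
\end{equation}
and we may assume $t'\in\OO_p$. For $i\ge2$ we have $e'\equiv e\bmod\p$. Then \eqref{eq:shell} equals $e_j(t')\int\chi(e)^{4i-2j}de$, which gives the sum over $i$ in the statement.

For $i=1$ we have $d=e'-e$. Substitute $e=re'$ with $r\not\equiv0,1$, and sum over $e'$. We find that \eqref{eq:shell} equals $C_je_{4-j}(t')$, where
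\[
C_j=\frac{G_{j-4}}{qG_{-j}}\sum_{r\ne0,1}\chi(1-r)^{4-2j}\chi(r)^{j-4}.
\]
For $j=2,5$ the Gauss sums cancel and the sum is $-1$. By Proposition \ref{prp:gauss},
\[
C_1=q^{-1}G_2G_3^2G_{-1}^{-2},\qquad C_3=q^{-1}G_{-2}G_{-1}^2G_3^{-2},
\]
and the remaining claims follow.
\end{proof}

Let $\MM$ be the free $\C[\varrho^{\pm1}]$-module on the seven symbols of Lemma \ref{lem:integrals}. By \eqref{eq:cov}, each element of $\MM$ determines a test function, and hence a pair $(\phi,\phi^\natural)$. We use the same letter for an element and for its function $\phi$. Multiplying the Hecke relation
\[
\lambda(t)-\lambda(\p)\lambda(t/\p)+\omega(\p)\lambda(t/\p^2)=e_0(t)
\]
by $|t|^{1/2}\tau(t)$ and by $|t|^{1/2}(R_\p\tau)(t)$, we obtain
\begin{equation}\label{eq:e04}
\begin{split}
e_0&=b_0-q^{-1/2}\lambda(\p)\varrho b_1+q^{-1/2}\T^{-1}b_{-1},\\
\tau(\p)e_4&=b_1-\lambda(\p)\varrho b_{-1}+q^{-1/2}\T^{-1}b_0 .
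\end{split}
\end{equation}
We use these formulas to regard $e_0$ and $e_4$ as elements of $\MM$.

Define a $\C$-linear map $\J\colon\MM\to\MM$ by $\J\varrho=\omega(\p)^{-1}\varrho^{-1}\J$, which implies $\J\T=\T^{-1}\J$, and by
\begin{equation}\label{eq:J}
\begin{gathered}
\J b_0=(1-q^{-1}\U)b_0,\qquad\J e_j=(\U-q^{-1})\T e_j\quad(j=2,5),\\
\J x=c\T^2x+(1-\U)y,\qquad\J y=q^{-1}(1-\U)x+c\T y .
\end{gathered}
\end{equation}
Here $(x,y)$ stands for either of the pairs $(b_1,b_{-1})$ and $(e_1,C_1\T e_3)$. Lemma \ref{lem:integrals} and \eqref{eq:cov} say that, as functions,
\begin{equation}\label{eq:Jnat}
\J\phi=(1-\U)\phi^\natural\qquad(\phi\in\MM).
\end{equation}
The next lemma shows that $\J$ is an involution up to normalization.

\begin{lemma}\label{lem:square}
We have $\J^2=(1-q^{-1}\U)(1-q^{-1}\U^{-1})$.
\end{lemma}

\begin{proof}
Since $\J^2$ commutes with $\varrho$, it is enough to check generators. For $b_0,e_2,e_5$ this is immediate. For the others,
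\[
\J^2x=c\T^{-2}\J x+(1-\U^{-1})\J y,\qquad\J^2y=q^{-1}(1-\U^{-1})\J x+c\T^{-1}\J y.
\]
On substituting \eqref{eq:J}, the off-diagonal terms cancel because $\U=\T^3$. Both diagonal coefficients equal $c^2+q^{-1}(1-\U)(1-\U^{-1})$, which is the stated product.
\end{proof}

Now define elements of $\MM$ by
\begin{gather*}
d_0=b_0,\qquad d_1=e_1+C_1\T^{-1}e_3,\qquad d_2=(1-q^{-1}\U^{-1})e_2,\\
d_j=(1-q^{-1}\U^{-1})e_j+\T^{-2j}\J e_j\qquad(j\ge3),
\end{gather*}
and define functions $f_j=\sum_{l\ge0}q^{-l}\U^{-l}d_j$ for $j\ge 0$.

\begin{theorem}\label{thm:local}
Let $j\ge0$, and write $k=\ord t$.
\begin{enumerate}
\item\label{l1} $\J d_j=(1-q^{-1}\U)\T^{2j}d_j$.
\item\label{l2} $f_j(te)=\chi(e)^{j+2k}f_j(t)$ for units $e$, and likewise for $d_j$.
\item\label{l3} $f_j(t)=e_j(t)$ if $k\le j$ or $k<4j-8$.
\item\label{l4} $f_j(t)\ll(k+1)^2q^{(4j-k)/6}$ for $k\ge0$.
\item\label{l5} For $1\le k\le j+6$, the value $f_j(\p^k)$ vanishes outside the following cases:
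\[
\begin{array}{c|c|c}
j&k&f_j(\p^k)\\ \hline
0&1&q^{-1}\lambda(\p)G_2\\
0&3,\,4&O(q^{(1-k)/2})\\
0&6&q^{-1}\nu(\p)+O(q^{-2})\\
1&2&O(q^{-1/2})\\
1&6&q^{-1}\nu(\p)\\
3&4,\,6&O(1)\\
4&8,\,9,\,10&O(q^{-1})
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $j=0,2$, part \eqref{l1} follows at once from \eqref{eq:J}. For $j=1$ we have $d_1=x+\T^{-2}y$ in the notation there, and $\J x+\T^2\J y=(1-q^{-1}\U)(\T^2x+y)$. For $j\ge3$ it follows from Lemma \ref{lem:square}.

Say that a function has \emph{type} $j\in\Z/6\Z$ if it transforms as in \eqref{l2}. Then $e_j$ has type $j$ and $b_r$ has type $4r$, and both $\varrho$ and $\T$ raise the type by $2$. This grades $\MM$. The expressions \eqref{eq:e04} are homogeneous, and \eqref{eq:J} shows that $\J$ takes type $j$ to type $-j$. Hence $d_j$ has type $j$, which proves \eqref{l2}.

Parts \eqref{l3}--\eqref{l5} are read off from the definitions when $j\le2$. Let $j\ge3$, so that
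\[
f_j=e_j+\T^{-2j}\sum_lq^{-l}\U^{-l}\J e_j.
\]
By \eqref{eq:e04} and \eqref{eq:J}, $\J e_j$ is a combination, with bounded coefficients, of the $\varrho^{-i}\phi$ with $0\le i\le8$ and $\phi$ a generator. Since $4j-8>j$, this gives \eqref{l3}. With \eqref{eq:bbound} it gives \eqref{l4}. It also gives \eqref{l5} for $j\ge5$, where $4j-8>j+6$. The function $\J e_3$ is supported in valuations $-8,-6,-2$, which settles $j=3$. Finally,
\[
\tau(\p)\J e_4=\J b_1-\lambda(\p)\omega(\p)^{-1}\varrho^{-1}\J b_{-1}+q^{-1/2}\T\J b_0.
\]
The only terms here that reach valuations $\le-6$ are bounded multiples of $q^{-1}\varrho^{-1}\U b_1$ and $q^{-3/2}\T\U b_0$. This settles $j=4$.
\end{proof}

\section{The coefficients $H(\fn;u)$}\label{sec:H}

We assemble the $f_j$ into a function on $F_p^\times\times F_p$. Put
\[
B_p(t,m)=(t,m)f_{\ord m}(t)\qquad(0\ne m\in\OO_p),
\]
put $B_p(t,0)=e_0(t)$, and put $B_p(t,m)=0$ for $m\notin\OO_p$. Let $k=\ord t$. By Theorem \ref{thm:local}\eqref{l3}, the function $B_p(t,\cdot)$ is zero for $k<0$, equals $\one_{\OO_p}$ for $k=0$, and is supported on $\ord m<k$ for $k>0$. For units $e$,
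\begin{equation}\label{eq:hom}
B_p(te,m)=\chi(e)^{2k}B_p(t,m),\qquad B_p(t,me)=\chi(e)^kB_p(t,m).
\end{equation}
In particular $B_p(t,\cdot)$ is periodic modulo $t$. Define
\begin{equation}\label{eq:Hp}
H_p(k,u)=|t|^{-1/2}\gamma_p(t)^{-1}\int_{F_p}B_p(t,m)\psi(mu/t)\,dm .
\end{equation}
By \eqref{eq:hom} and Proposition \ref{prp:gauss}(3), the right side depends on $t$ only through $k$. It vanishes unless $u\in\OO_p$, and
\begin{equation}\label{eq:Hhom}
H_p(0,u)=\one_{\OO_p}(u),\qquad H_p(k,ue)=\chi(e)^{-k}H_p(k,u).
\end{equation}
For $u\in F$ and $\fn$ an ideal or an element of $F^\times$, we put
\[
H(\fn;u)=\prod_{p\notin S}H_p(\ord_p\fn,u).
\]
The \emph{$p$-part} of $H$ is $P_p(x,u)=\sum_{k\ge0}H_p(k,u)x^k$.

\begin{theorem}\label{thm:H}
Let $|x|=q^{-\sigma}$ with $\sigma>0$, and let $i=\ord u\ge0$.
\begin{enumerate}
\item\label{h1} If $i=0$, then $H_p(1,u)=-q^{-1/2}\lambda_\Pi(p)\chi_u(p)$ and
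\[
P_p(x,u)=1+H_p(1,u)x+O(q^{-1-\sigma}).
\]
\item\label{h2} If $i\le5$, then $P_p(x,u)\ll1$.
\item\label{h3} If $6\le i<\infty$, then
\[
P_p(x,u)-1\ll\begin{cases}i^4q^{(4-12\sigma)\lfloor i/6\rfloor}&\text{if }\sigma\le1/3,\\ i^4q^{1/3-\sigma}&\text{if }\sigma\ge1/3.\end{cases}
\]
\item\label{h4} We have $H_p(k,0)\ll(k+1)^3q^{k/3}$, and $H_p(k,0)=0$ unless $6\mid k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\ge1$, and let $H^{(j)}$ be the contribution of $\ord m=j<k$ to \eqref{eq:Hp}. It is a multiple of a Gauss sum for $\chi^k$. If $6\nmid k$, it vanishes unless $i=k-j-1$, and then
\[
|H^{(j)}|=q^{(k-1)/2-j}|f_j(\p^k)|.
\]
If $6\mid k$, it vanishes unless $i\ge k-j-1$, and then $|H^{(j)}|\le q^{k/2-j}|f_j(\p^k)|$.

If $i=0$, Theorem \ref{thm:local}\eqref{l5} leaves only $(j,k)=(0,1),(1,2),(3,4)$. The last two give $H^{(j)}\ll q^{-1}$. The first gives
\[
q^{-1}\lambda(\p)\,\frac{G_1G_2}{G_3}\,\chi(u)^{-1}=-q^{-1/2}\lambda(\p)\alpha(p)\chi_u(p),
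\]
and $\lambda(\p)\alpha(p)=\lambda_\Pi(p)$. This proves \eqref{h1}.

If $i\le5$, only pairs with $k\le j+6$ occur. The table gives $H^{(j)}\ll1$, except for $(j,k)=(0,6)$ and $(1,6)$. These two together contribute $q^3$ times the Fourier transform of
\[
q^{-1}\nu(\p)\bigl(\one_{\OO_p}-\one_{\p^2\OO_p}\bigr)+O(q^{-2})\one_{\OO_p^\times}
\]
at the point $u/\p^6$. This point is not integral, so the transform is $O(q^{-3})$. This proves \eqref{h2}.

In general Theorem \ref{thm:local}\eqref{l4} gives $H^{(j)}\ll k^2q^{(k-j)/3}$. Hence
\[
H_p(k,u)\ll k^3q^{\min(k,\,i+1)/3},
\]
and \eqref{h4} follows. If $i$ is finite, the conditions $k-j\le i+1$ and $k\ge4j-8$ force $k\le4i/3+4$. Since $i+1\le12\lfloor i/6\rfloor$ for $i\ge6$, we get \eqref{h3}.
\end{proof}

This proves part (1) of Theorem \ref{thm:intro1}.

In Section \ref{sec:zeros} we shall twist the sum over $u$ by a character of prime modulus. Let $\ell\in\OO$ generate a prime outside $S$, and use $\ell$ as the uniformizer there. Put
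\begin{align*}
B'_\ell(t,m)&=qG_{-1}^{-1}e_{-1}(m)B_\ell(t,m),\\
H'_\ell(k,u)&=|t|^{-1/2}\gamma_\ell(t)^{-1}(t,\ell)^{-1}\int B'_\ell(t,m)\,\psi\Bigl(\frac{mu}{t\ell}\Bigr)dm.
\end{align*}
As before, the right side depends on $t$ only through $k=\ord t$. Define $P'_\ell$ and $H^{[\ell]}(\fn;u)$ by using $H'_\ell$ in place of $H_\ell$. We also set $H^{[1]}=H$.

\begin{lemma}\label{lem:twist}
If $u$ is a unit at $\ell$, then $P'_\ell(x,u)=\chi_u(\ell)^{-1}$. In general $H'_\ell(k,u)$ vanishes unless $0\le k\le\ord u$. It is $O((k+1)^2q^{1/2+k/3})$, and it is $O(q^{1/2})$ if $k\le5$.
\end{lemma}

\begin{proof}
The integral is $qG_{-1}^{-1}f_0(t)\int_{\OO_\ell^\times}\chi(m)^{k-1}\psi(mu/t\ell)\,dm$, which vanishes unless $\ord u\ge k$. For $t=1$ and $u$ a unit it equals $\chi(u)$. In general $|H'_\ell(k,u)|\le q^{(k+1)/2}|f_0(t)|$, with a further factor $q^{-1/2}$ unless $k\equiv1\bmod6$. Now apply Theorem \ref{thm:local}.
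\end{proof}

\section{Convolution with the cubic theta function}\label{sec:RS}

In this section we prove a functional equation in the first variable of
\[
B(n,m)=\prod_{p\notin S}B_p(n,m).
\]
As in \cite{HJL}, it comes from integrating the product of a cusp form and a theta function against an Eisenstein series on the threefold cover.

Fix $m\in\OO$ prime to $S$. For every $v$ we multiply test functions by $(\det g,m)_v$. This multiplies $\phi$ and $\phi^\natural$ by $(t,m)_v$, and it replaces $\omega$ by $\Omega=\omega\chi_m^{-2}$. Note that $\Omega^3=\nu$.

We now choose data at $S$. Let $\Xi_\infty$ be a test function that is right invariant under $a(z)$ for $z\bar z=1$, and put
\[
Z_\infty(s)=\int_0^\infty\phi_\infty(y)y^{2s}\,\frac{dy}y .
\]
This is holomorphic and bounded in vertical strips in $\re(s)>-1/3$.

For $v\in S_\fin$ let $\phi_v\in C_c^\infty(F_v^\times)$ be invariant under sixth powers of units. The Kirillov model of $\Pi'_v$ contains $C_c^\infty(F_v^\times)$, so $\phi_v$ comes from a twisted test function $\Xi_v$. By averaging we may assume that $\Xi_v$ is right invariant under $a(e^6)$ for $e\in\OO_v^\times$. We may also assume that it depends only on $\phi_v$ and the class of $m$ in $\OO_v^\times/\OO_v^{\times6}$.

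\begin{theorem}\label{thm:RS}
The function
\[
\Lambda(s)=Z_\infty(s)\sum_{n\in F^\times}B(n,m)Nn^{-s}\prod_{v\in S_\fin}\phi_v(n)
\]
extends from $\re(s)\ge 2$ to an entire function of polynomial growth in vertical strips. For $\re(s)\ge2$ we have
\[
\Lambda(-s)=\frac{Z_\infty^*(s)Nm^{4s}}{\omega_\infty(m)^2}\sum_{n\in F^\times}\frac{\omega_\infty(n)B(n,m)}{Nn^{s}}\prod_{v\in S_\fin}\omega_v(m)^2(n,m)_v^2\,\phi_v^*(n/m^4).
\]
Here $Z^*_\infty$ is independent of $m$ and the $\phi_v$, and is holomorphic and of polynomial growth in vertical strips in $\re(s)\ge0$. Each $\phi_v^*$ depends only on $\Xi_v$, is bounded, is invariant under an open subgroup of $\OO_v^\times$, and vanishes for $|t|_v$ large.
\end{theorem}

\begin{proof}
For $p\notin S$ put $j=\ord_pm$. Let $\Xi_p$ and $\Xi_p'$ be the twisted test functions of $d_j$ and $\T^{2j}d_j$, and put $\Xi'_v=\Xi_v$ for $v\in S$. By Proposition \ref{prp:theta}, the product $\Xi=\prod\Xi_v$ determines a finite sum $\Phi$ of products of a cusp form in $\Pi'\otimes\chi_m^{-1}$ with a form in $\Theta$. The function $\Phi$ is rapidly decreasing modulo the center, and its constant term is
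\[
\Phi_0(g)=\sum_{n\in F^\times}\Xi(a(n)g).
\]
For a Hecke character $\xi$ and $\re(s)$ large, define
\[
M(g;s,\xi)=\int_{F^\times\backslash\A^\times}\Phi_0(a(y^3)g)\,\xi(y)|y|^{3s-3/2}\,d^\times y,
\]
and define $M'$ in the same way from $\Xi'$.

As a function of $g$, $M$ belongs to a representation induced from the Borel subgroup. Its pairing with a section of the dual representation unfolds to the integral of $\Phi$ against an Eisenstein series. So by \cite[IV.1]{MW}, $M$ is meromorphic in $s$, and
\begin{equation}\label{eq:eis}
M(\,\cdot\,;s,\xi)=\mathcal A\,M(\,\cdot\,;-s,\xi'),\qquad\xi'=\xi^{-1}\nu^{-1}.
\end{equation}
Here $\mathcal A$ is the continuation of the operator $f\mapsto\int_\A f(wn(x)g)\,dx$.

From now on $\xi$ runs over the finitely many characters that are unramified outside $S$ and satisfy $\xi^2=1$. Let $\Sigma$ consist of $S$ and the divisors of $m$. If $p\notin\Sigma$, then by \eqref{eq:bruhat} the shell $|x|_p=q^i$ with $i\geq1$ contributes to the integral only when $i=3l$. It then contributes the scalar $(1-q^{-1})(\nu(p)q^{-6s})^l$. Hence on $\tilde G(F_\Sigma)$ the operator in \eqref{eq:eis} is
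\[
\frac{L^\Sigma(6s,\nu)}{L^\Sigma(1+6s,\nu)}\prod_{v\in\Sigma}\mathcal A_v,
\]
where the $\mathcal A_v$ are the local operators. The same holds with $\xi,\xi'$ interchanged and $\nu$ inverted.

Since $L(s,\nu^{\pm1})$ is entire, the Eisenstein series involved have no poles in $\re(s)\ge0$. By the Maass--Selberg relation their truncations have norms of polynomial growth in $\im(s)$ there. Thus $M$ and $M'$, for $\xi$ and for $\xi'$, are holomorphic and of polynomial growth in vertical strips in $\re(s)\ge0$.

For $g\in\tilde G(F_\Sigma)$, grouping the $n$ by their classes $\kappa\in F_\Sigma^\times/F_\Sigma^{\times3}$ gives
\[
M(g;s,\xi')=\sum_\kappa\mathcal D_\kappa(s)\prod_{v\in\Sigma}\int_{F_v^\times}\Xi_v(a(\kappa_vy^3)g_v)\,\xi'_v(y)|y|^{3s-3/2}\,d^\times y.
\]
The Dirichlet series $\mathcal D_\kappa$ do not depend on the $\Xi_v$ with $v\in\Sigma$. They are meromorphic, as one sees by choosing these $\Xi_v$ so as to isolate one class. Applying $\mathcal A_v$ and setting $g_v=1$ replaces $\phi_v$ by $\phi_v^\natural$ in the $v$th integral; at the argument $-s$ this is an identity of convergent integrals for $0<\re(s)<1/3$. At that argument $\U$ acts on the $p$th integral as multiplication by $\nu(p)q^{-6s}$. So for $p\in\Sigma\smallsetminus S$, by \eqref{eq:Jnat} and Theorem \ref{thm:local}\eqref{l1}, the effect of $\mathcal A_p$ is to replace $\Xi_p$ by $\Xi_p'$ and to multiply by $L_p(6s,\nu)/L_p(1+6s,\nu)$. The functional equation of $L(s,\nu)$ now gives
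\begin{equation}\label{eq:FE}
L^S(1+6s,\nu)\,M(1;s,\xi)=L^S(1-6s,\nu^{-1})\Bigl(\prod_{v\in S}\Gamma_v(s)\mathcal A_v\Bigr)M'(1;-s,\xi'),
\end{equation}
where
\[
\Gamma_v(s)=\epsilon(6s,\nu_v,\psi_v)\frac{L_v(1-6s,\nu^{-1})}{L_v(6s,\nu)}.
\]

Next we examine the places in $S$. Let $v\in S_\fin$. When $|t|$ is large, only large $x$ contribute to \eqref{eq:natural}, and \eqref{eq:bruhat} gives
\[
\phi_v^\natural(t)=|t|^{-1/2}\int_{F_v}(t,x)^{-2}\,\Omega_v(x)\,\Xi_v(a(t/x^2)w^2)\,dx .
\]
Thus $\phi_v^\natural(ty^6)=\nu_v(y)\phi_v^\natural(t)$ whenever $|t|$ and $|ty^6|$ are large. By \eqref{eq:cov} we also have $\phi_v^\natural(te^6)=\nu_v(e)^2\phi_v^\natural(t)$ for units $e$. So if $\nu_v$ is ramified, $\phi_v^\natural$ vanishes for large $|t|$. If $\nu_v$ is unramified, the same becomes true after multiplying the Mellin transform by $L_v(6s,\nu)^{-1}$. The $\epsilon$-factor translates the function. The factor $L_v(1-6s,\nu^{-1})$ replaces it by a geometrically convergent sum of translates toward $t=0$. Hence $\Gamma_v\mathcal A_v$ replaces $\phi_v$ by a function $\phi_v^*$ as in the statement.

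At $\infty$ the cover splits, and $\mathcal A_\infty$ is the usual operator for $GL_2(\C)$. It acts on each $K$-type by a rational function of $s$, whose poles are among those of $L_\infty(2s,\omega)$. By the triplication formula these are poles of $L_\infty(6s,\nu)$. Hence
\[
Z_\infty^*(s)=\Gamma_\infty(-s)\int_0^\infty\phi_\infty^\natural(y)y^{2s}\,\frac{dy}{y}
\]
continues to $\re(s)\ge0$, with polynomial growth by Stirling's formula. By \eqref{eq:cov} we have $\phi_\infty^\natural(tz)=\omega_\infty(z)\phi_\infty^\natural(t)$ for $z\bar z=1$.

The same arguments apply to any vector in the induced representation. So for each $v\in S$ the operator $\Gamma_v\mathcal A_v$ is holomorphic and of polynomial growth for $\re(s)\le0$. It follows that both sides of \eqref{eq:FE} are entire and of polynomial growth.

Now sum \eqref{eq:FE} over $\xi$. We have $\A^\times=F^\times\C^\times\prod_v\OO_v^\times$. By Theorem \ref{thm:local}\eqref{l2} and our choice of the $\Xi_v$, no other characters occur in $y\mapsto\Phi_0(a(y^3))$, and the corresponding statement holds on the right. So on each side the sum replaces the integral over $F^\times\backslash\A^\times$ by the same multiple of the integral over $\R_{>0}$. On each side, the Euler factor of $L^S$ at $p$ acts on the $p$-component as $\sum_lq^{-l}\U^{-l}$, and so turns $d_j$ into $f_j$. We conclude that
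\[
\Lambda(-s)=Z_\infty^*(s)\sum_{n\in F^\times}\frac{\omega_\infty(n)}{Nn^s}\prod_{v\in S_\fin}\phi_v^*(n)\prod_{p\notin S}(n,m)_p(\T^{2j}f_j)(n).
\]
Write $m=\p^je$ at $p$. By Theorem \ref{thm:local}\eqref{l2} we have $f_j(tm^4)=(t,e)^2f_j(t\p^{4j})$, and therefore
\[
(t,m)(\T^{2j}f_j)(t)=\omega_p(m)^{-2}(t,m)^{-2}B_p(tm^4,m).
\]
Apply the product formula to $\omega$ and to the Hilbert symbol, and replace $n$ by $n/m^4$. This gives the stated identity.
\end{proof}

\section{The functional equation}\label{sec:recip}

We first specify the smooth sums that we consider.

\begin{defin}
A \emph{weight} is a collection $K=(K_v)_{v\in S}$ of functions on $F_v^\times\times F_v$ such that the following hold.
\begin{enumerate}
\item For $v\in S_\fin$ we have $K_v(t,u)\ll|t|_v^{-1/2}$, and $K_v$ is supported on $|u|_v\ll|t|_v\ll1$. As a function of $t$ it is invariant under a fixed open subgroup of $\OO_v^\times$.
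\item There is a $k\in\Z$ with $K_\infty(tz,u)=z^{2k}K_\infty(t,u)$ for $z\bar z=1$. For all $i,A\ge0$,
\[
\partial^iK_\infty(t,u)\ll_{i,A}|t|_\infty^{-1/2}(1+|t|_\infty)^{-A}(1+|u/t|_\infty)^{-A},
\]
where $\partial$ denotes differentiation with respect to $\log|t|_\infty$.
\end{enumerate}
For $D,Q>0$, and for $\ell=1$ or $\ell$ as in Lemma \ref{lem:twist}, put
\[
\Sm_\ell(K;D,Q;u)=\sum_{n\in F^\times}H^{[\ell]}(n;u)\,K_\infty\Bigl(\frac n{\sqrt D},\frac u{\sqrt Q}\Bigr)\prod_{v\in S_\fin}K_v(n,u),
\]
and let $\Sm_\ell(K;D,Q)$ be the sum of these over $u\in F$.
\end{defin}

Fix a nonzero radial function $V\ge0$ in $C_c^\infty(\C^\times)$, with Fourier transform $\hat V$. Given $\Xi_\infty$ as in Section \ref{sec:RS}, put
\[
f(x)=\frac1{2\pi i}\int_{(2)}e^{s^2}Z_\infty(s)x^{-s}\,ds,
\]
and define $f^*$ in the same way from $Z_\infty^*$. Both functions, and all their derivatives in $\log x$, are $O((1+x)^{-A})$. Define a weight $K^0$ by
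\[
K_\infty^0(t,u)=|t|_\infty^{-1/2}f(|t|_\infty)\hat V(u/t),\qquad
K_v^0(t,u)=\one_{\OO_v^\times}(t)\int_{\OO_v^\times}\psi_v(mu)\,dm .
\]

\begin{theorem}\label{thm:recip}
There is a weight $K^*$, independent of $D$ and $Q$, such that
\[
\Sm_\ell(K^0;D,Q)=\Bigl(\frac D{D^*}\Bigr)^{1/2}\Sm_\ell(K^*;D^*,Q^*),\qquad D^*=\frac{D^3N\ell^4}{Q^4},\quad Q^*=\frac{D^2N\ell^4}{Q^3}.
\]
The conditions defining a weight hold for $K^*$ uniformly in $\ell$, and $K_\infty^*(t,0)=0$.
\end{theorem}

\begin{proof}
Put $M=DN\ell/Q$, so that $D^*=M^4/D$ and $Q^*=D^*N\ell/M$. For $v\in S_\fin$ take $\phi_v(t)=\gamma_v(t)(t,\ell)_v\one_{\OO_v^\times}(t)$. Let $B^{[\ell]}$ be $B$ with $B_\ell$ replaced by $B'_\ell$, and consider
\[
\mathcal B=\sum_{n\in F^\times}\sum_{m\in F}f\Bigl(\frac{Nn}D\Bigr)V\Bigl(\frac m{\sqrt M}\Bigr)B^{[\ell]}(n,m)\prod_{v\in S_\fin}\phi_v(n)\one_{\OO_v^\times}(m).
\]
Apply Poisson summation in $m$, and write the dual variable as $u/n\ell$. By \eqref{eq:Hp}, \eqref{eq:Hhom} and the definition of $H'_\ell$, the places outside $S$ contribute
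\[
H^{[\ell]}(n;u)\prod_{p\notin S}|n|_p^{1/2}\gamma_p(n)(n,\ell)_p=H^{[\ell]}(n;u)\prod_{v\in S}|n|_v^{-1/2}\gamma_v(n)^{-1}(n,\ell)_v^{-1}.
\]
Therefore $\mathcal B=MD^{-1/2}\Sm_\ell(K^0;D,Q)$.

On the other hand, for fixed $m$ the sum over $n$ is a multiple of $\frac1{2\pi i}\int_{(2)}e^{s^2}\Lambda(s)D^s\,ds$. We move the contour to $\re(s)=-2$ and apply Theorem \ref{thm:RS}. The result is a sum of the same function $B^{[\ell]}(n,m)$, with different factors at $S$. Poisson summation as above now gives $\mathcal B=M(D^*)^{-1/2}\Sm_\ell(K^*;D^*,Q^*)$, where
\begin{align*}
K_\infty^*(t,u)&=\frac{\omega_\infty(t)}{|t|_\infty^{1/2}}\int_\C\frac{V(m)}{\omega_\infty(m)^2}\,f^*\bigl(|t/m^4|_\infty\bigr)\,\psi_\infty\Bigl(\frac{mu\sqrt{N\ell}}{t\ell}\Bigr)dm,\\
K_v^*(t,u)&=\frac{|t|_v^{-1/2}}{\gamma_v(t)(t,\ell)_v}\int_{\OO_v^\times}\omega_v(m)^2(t,m)_v^2\,\phi_v^*(t/m^4)\,\psi_v\Bigl(\frac{mu}{t\ell}\Bigr)dm .
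\end{align*}
The function $\phi_v^*$ depends only on the classes of $m$ and $\ell$ modulo $\OO_v^{\times6}$. So the second integral is the Fourier transform of a bounded function of bounded level in $m$. The first is estimated by integration by parts. Thus $K^*$ is a weight, uniformly in $\ell$. Finally $K^*_\infty(t,0)=0$, because $V$ is radial and $\omega_\infty^2\ne1$.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $1\le D\le Q^{3/2-\eps}$, then $\Sm_1(K^0;D,Q)\ll_{\eps,A}Q^{-A}$ for every $A$.
\end{corollary}

\begin{proof}
We have $Q^*\le Q^{-2\eps}$. In the dual sum, $n$ and $u$ run over the nonzero elements of a fixed fractional ideal, and the factors at the finite places are bounded by a power of $Nn$. Moreover
\[
K^*_\infty(t,u)\ll|t|_\infty^{-1/2}(1+|t|_\infty)^{-A}(1+|u|_\infty)^{-A}.
\]
The claim follows on taking $A$ large.
\end{proof}

With $\Sm=\Sm_1$, this completes the proof of Theorem \ref{thm:intro1}.

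\section{Zero-free half-planes}\label{sec:zeros}

Assume $\mathrm D(\theta)$. Let $b+1/2$ be the supremum of the real parts of the zeros of all $L(s,\Pi)$ with $\Pi\in\FF$, so that $b\le1/2$. Suppose, contrary to Theorem \ref{thm:intro2}, that
\[
\Delta=\tfrac16+2b-(1+\theta)>0.
\]
In particular $b>5/12$. Below $X$ is a large parameter, and $\eps$ is a small positive number that may change from line to line. Implied constants may depend on $\Pi$, $S$, $\eps$ and the constants in the definition of a weight.

\begin{prp}\label{prp:bound}
Let $K$ be a weight, and let $1\le D,Q\le X^3$. There are numbers $\mathcal E(u)\ge0$, for $u\in F^\times$ with $Nu\le QX^\eps$, such that
\begin{equation}\label{eq:total}
\sum_u\mathcal E(u)\ll X^\eps\Bigl(Q^{1/6}D^b+Q^{1+\theta}\max(1,D/Q^2)^{1/2}\Bigr).
\end{equation}
Moreover the following hold for these $u$ and all primes $\ell\notin S$ with $N\ell\le X$:
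\begin{align*}
\Sm_1(K;D,Q;u)&\ll\mathcal E(u),\\
\Sm_\ell(K;D,Q;u)&=\chi_u(\ell)^{-1}\Sm_1(K;D,Q;u)+O(N\ell^{-1/2}\mathcal E(u))&&\text{if }\ell\nmid u,\\
\Sm_\ell(K;D,Q;u)&\ll N\ell^{1/2}\mathcal E(u)&&\text{if }\ell\mid u.
\end{align*}
The $u$ with $Nu>QX^\eps$ contribute $O(X^{-A})$ to $\Sm_1$ and $\Sm_\ell$ in absolute value, and $u=0$ contributes $O(N\ell^{1/2}D^{1/2+\eps})$.
\end{prp}

\begin{proof}
Only $S$-integers $u$ with $|u|_v\ll1$ for $v\in S_\fin$ contribute. Fourier inversion on the quotient of $F_S^\times$ by the $S$-units writes $\Sm_1(K;D,Q;u)$ as a constant times
\begin{equation}\label{eq:mellin}
\sum_\eta\int_{(1)}\hat K(\eta,s;u)\,D^s\prod_{p\notin S}P_p(\eta(p)q^{-s},u)\,ds .
\end{equation}
Here $\eta$ runs over a fixed finite set of admissible characters unramified outside $S$, and
\[
\hat K(\eta,s;u)=\int_{F_S^\times}K_\infty(t_\infty,u/\sqrt Q)\prod_{v\in S_\fin}K_v(t_v,u)\;\eta(t)|t|_S^s\,d^\times t .
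\]
For $\Sm_\ell$ one replaces $P_\ell$ by $P'_\ell$. For $u=0$ we move to $\re(s)=1/2+\eps$, using Theorem \ref{thm:H}\eqref{h4} and Lemma \ref{lem:twist}.

Let $u\ne0$, and write the part of the ideal $(u)$ prime to $S$ as $\fu\fv^6$, with $\fu$ sixth-power-free. For $\eps\le\sigma=\re(s)\le1$, the definition of a weight gives
\[
\hat K(\eta,s;u)\ll(1+|s|)^{-A}\Bigl(1+\frac{Nu}Q\Bigr)^{-A}\Bigl(\frac Q{N(\fu\fv^6)}\Bigr)^{\max(1/2-\sigma,\,0)+\eps}.
\]
This disposes of the $u$ with $Nu>QX^\eps$. For the others, Theorem \ref{thm:H} shows that the product in \eqref{eq:mellin} is
\[
\frac{E_u(s)}{L(s+\frac12,\Pi\otimes\eta\chi_u)},\qquad E_u(s)\ll X^\eps N\fv^{\max(4-12\sigma,\,0)},
\]
with $E_u$ holomorphic for $\sigma>0$. The same is true if the factor at $\ell$ is omitted.

Let $\sigma_u\in[0,b]$ be the least number such that none of these $L$-functions vanishes for $\sigma>\sigma_u$ and $|\im(s)|\le2X^\eps$. Their conductors are $X^{O(1)}$. By the Borel--Carath\'eodory and three circles theorems, their reciprocals are $O(X^\eps)$ for $\sigma\ge\sigma_u+\eps$ and $|\im(s)|\le X^\eps$. We move the part $|\im(s)|\le X^\eps$ of the contour to $\sigma=\sigma_u+\eps$; the rest of the contour is negligible. This gives the first estimate, with
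\[
\mathcal E(u)=X^\eps D^{\sigma_u}\Bigl(\frac Q{N(\fu\fv^6)}\Bigr)^{1/2-\sigma_u}N\fv^{\max(4-12\sigma_u,\,0)}.
\]
The other two follow in the same way from Lemma \ref{lem:twist}, since $P_\ell=1+O(N\ell^{-1/2})$ when $\ell\nmid u$.

It remains to prove \eqref{eq:total}. Each pair $(\fu,\fv)$ arises from $O(X^\eps)$ values of $u$. Also $\chi_u=\chi_e\chi_{u_0}$, where $u_0$ generates $\fu$ and $e$ lies in a fixed finite set of $S$-units. We sort the $u$ according to the interval $[\sigma,\sigma+\eps)$ containing $\sigma_u$ and the dyadic size $Q_0\ll QX^\eps$ of $N\fu$. By $\mathrm D(\theta)$, or trivially if $\sigma=0$, one class contains $O(X^\eps Q_0^{1-2\sigma+\theta})$ ideals $\fu$. Summing over $N\fv^6\ll QX^\eps/Q_0$, we see that the class contributes
\[
\ll X^\eps D^\sigma Q_0^{1-2\sigma+\theta}(Q/Q_0)^{\max(1/6,\,5/6-2\sigma)}.
\]
Up to $X^\eps$, this is largest at $Q_0=Q$ or at $Q_0=1$. At $Q_0=Q$ it is $Q^{1+\theta}(D/Q^2)^\sigma$. At $Q_0=1$ it is $Q^{5/6}(D/Q^2)^\sigma$ if $\sigma\le1/3$, and it is at most $Q^{1/6}D^b$ if $\sigma\ge1/3$.
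\end{proof}

Next we evaluate the contribution of the sixth powers. Put $\tilde f(s)=e^{s^2}Z_\infty(s)$.

\begin{lemma}\label{lem:main}
Suppose that $S$ contains all primes of norm below a certain absolute constant. Then there is a bounded holomorphic function $E$ without zeros on $\re(s)\ge2/5$ such that, for $D,Q\geq1$,
\[
\sum_{u\in F^{\times6}}\Sm_1(K^0;D,Q;u)=Q^{1/6}I(D)+O(Q^{1/6-1/100}D^{b+\eps}),
\]
where
\[
I(D)=\frac1{2\pi i}\int_{(1)}\frac{\tilde f(s-\frac13)E(s)}{L^S(s+\frac12,\Pi)}\,D^s\,ds.
\]
\end{lemma}

\begin{proof}
The different of $F$ is $(\sqrt{-3})$. So if $u$ is a sixth power, $K_v^0(1,u)$ is the volume of $\OO_v^\times$ when $u\in\OO_v$, and is zero otherwise. The sum is thus over $u=v^6$, where $(v)$ runs over the nonzero ideals of $\OO$.

Write $\hat V(x)=V_1(|x|_\infty)$, and let $\tilde V_1$ be the Mellin transform of $V_1$. It is holomorphic and rapidly decreasing in $\re(z)>0$. By Tate's local functional equation, $\tilde V_1(1/6)$ is a nonzero multiple of $\int V(m)|m|_\infty^{-1/6}dm>0$. By Mellin inversion our sum is a nonzero constant times
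\[
\int_{(1)}\int_{(1)}\tilde f(s+z-\tfrac12)\tilde V_1(z)D^sQ^z\sum_{(v)}Nv^{-6z}\prod_{p\notin S}P_p(q^{-s},v^6)\,dz\,ds .
\]
By \eqref{eq:Hhom} the inner sum equals $\zeta_F(6z)L^S(s+\frac12,\Pi)^{-1}\prod_{p\notin S}E_p(s,z)$, where
\[
E_p(s,z)=(1-q^{-6z})L_p(s+\tfrac12,\Pi)\sum_{l\ge0}q^{-6lz}P_p(q^{-s},\p^{6l}).
\]
Let $\re(s)\ge2/5$ and $\re(z)\ge1/6-1/100$. By Theorem \ref{thm:H} we have $L_p(s+\frac12,\Pi)P_p(q^{-s},1)=1+O(q^{-7/5})$, and $P_p(q^{-s},\p^{6l})=1+O(l^4q^{-1/15})$ for $l\ge1$. Hence
\[
E_p(s,z)=1+O(q^{-1-1/150}),
\]
with an absolute implied constant. For $S$ as in the statement, $\prod E_p$ is therefore bounded, holomorphic and nonzero in this region. Move $z$ to $\re(z)=1/6-1/100$, crossing the pole at $z=1/6$. In the remaining integral, move $s$ to $\re(s)=b+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Put $\kappa=\Delta/10$, $y=\kappa/100$ and $\delta=y/20$. These numbers depend only on $b$ and $\theta$. Choose $\Pi\in\FF$ and $s_0$ with
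\[
L(s_0+\tfrac12,\Pi)=0,\qquad\re(s_0)>b-\delta>\tfrac25,
\]
and choose $S$ as in Lemma \ref{lem:main}.

We can choose $\Xi_\infty$ so that $Z_\infty(s_0-1/3)\ne0$. Indeed, fix a spherical $W_2\ne0$. The integral $\int_{\C^\times}W_1W_2(a(t))|t|_\infty^{s_0-5/6}d^\times t$ is a continuous functional of $W_1$. It is nonzero, because the Kirillov model of $\Pi'_\infty$ contains $C_c^\infty(\C^\times)$ \cite[\S3]{JS}. So it is nonzero on some $K$-finite $W_1$, and we average this vector over the $a(z)$ with $z\bar z=1$.

Let
\[
Q=X,\qquad D=X^{2-\kappa},\qquad Y=X^y,\qquad\mathfrak M=Q^{1/6}D^b.
\]
Then $X^{1+\theta}\le\mathfrak MX^{-9\kappa}$. We average the identity of Theorem \ref{thm:recip} over the primes $\ell$ with $Y<N\ell\le2Y$.

On the right side we have $D^*\asymp X^{2-3\kappa+4y}$ and $Q^*\asymp X^{1-2\kappa+4y}$. By Proposition \ref{prp:bound} this side is
\[
\ll X^{\kappa-2y+y/2+\eps}\Bigl(\mathfrak MX^{-(2\kappa-4y)(1/6+b)}+X^{1+\theta+\kappa/2}\Bigr)\ll\mathfrak MX^{-\kappa/7},
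\]
where we used $1/6+b>7/12$.

On the left side \eqref{eq:total} is $O(\mathfrak MX^\eps)$, and $u=0$ contributes $O(X)$. Each relevant $u\ne0$ is divisible by $O(\log X)$ of the $\gg Y/\log Y$ primes $\ell$. So the error terms for $\ell\nmid u$ and the terms with $\ell\mid u$ contribute $O(\mathfrak MX^\eps Y^{-1/2})$ to the average.

If $u$ is not a sixth power, then $\chi_u$ is a nontrivial Hecke character of finite order and conductor $X^{O(1)}$. By \cite{OAI} its $L$-function has no zeros in $\re(s)>7/8$. The explicit formula then shows that the average of $\chi_u(\ell)^{-1}$ is $O(X^\eps Y^{-1/8})$. If $u$ is a sixth power, then $\chi_u=1$. Hence
\[
\sum_{u\in F^{\times6}}\Sm_1(K^0;D,Q;u)\ll\mathfrak MX^{-y/9}.
\]
By Lemma \ref{lem:main}, $I(D)\ll D^{b-\delta}$ as $D\to\infty$. Moving the contour to the right gives $I(D)\ll D^2$ as $D\to0$. So $\int_0^\infty I(D)D^{-s-1}\,dD$ is holomorphic for $b-\delta<\re(s)<2$. By Mellin inversion it equals
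\[
\frac{\tilde f(s-\frac13)E(s)}{L^S(s+\frac12,\Pi)},
\]
which has a pole at $s_0$. This contradiction proves the theorem.
\end{proof}

\section{Examples and comments}\label{sec:comments}

\subsection{Modular forms and elliptic curves}
Let $g$ be a holomorphic newform of weight at least $2$ that does not have complex multiplication by $F$. Its base change $\pi$ to $F$ is cuspidal \cite{Lan}, and it is tempered by the theorems of Deligne and Carayol. Moreover $L(s,\pi)$ is the product of the entire functions $L(s,g)$ and $L(s,g\otimes(\frac{-3}{\cdot}))$. So under $\mathrm D(\theta)$ for $\pi$, with $\theta<1/6$, the analytically normalized $L(s,g)$ has no zeros in $\re(s)>11/12+\theta/2$. This applies to every elliptic curve over $\Q$ without complex multiplication.

\subsection{The strength of the hypothesis}
The Ingham--Huxley exponent
\[
\min\Bigl(\frac{3(1-\sigma)}{2-\sigma},\frac{3(1-\sigma)}{3\sigma-1}\Bigr)
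\]
exceeds $2(1-\sigma)$ by at most $1/10$. This gives the value $29/30$ quoted in the introduction. Only polynomial dependence on the height is required, and no uniformity in $\Pi$.

The threshold $1/6$ also appears in the sextic large sieve. De Faveri's bound \cite{dF} for $Q$ characters and polynomials of length $Q$ is $Q^{7/6+\eps}$, and he expects it to be sharp. Thus a proof of $\mathrm D(\theta)$ with $\theta<1/6$ seems to need information beyond the large sieve for arbitrary coefficients.

\subsection{Reflections}
The map $(D,Q)\mapsto(D^3/Q^4,D^2/Q^3)$ is an involution, and it fixes the curve $D=Q^2$. It is the conjugate of the reflection $(D,M)\mapsto(M^4/D,M)$ of Section \ref{sec:RS} by the reflection $Q\mapsto M=D/Q$ coming from Poisson summation. The latter changes the type of the coefficients, as do the functional equations of \cite{SW}. The proof of Theorem \ref{thm:intro2} takes place just off the fixed curve. There a zero with real part $\beta$ contributes $Q^{1/6}D^{\beta-1/2}$ through the sixth powers, while square root cancellation for the other $u$ gives $Q$. These agree when $\beta=11/12$.

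\end{document}
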